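\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Hom}{Hom}

\title{An Elementary Approach to the Cohomology of Supertori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhatia, Ganguly, Jiang, Rabin and Sam found generators and relations for the
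ring of global functions on a complex supertorus with independent odd periods.
We give a short proof of their theorem. The relations are the polarizations of
two identities, each saying that a single product vanishes, and their
completeness follows from complete reducibility by induction on the odd
dimension. We also prove directly their decomposition of the higher cohomology
and their duality theorem, using a comparison with Lie algebra cohomology that
respects cup products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact complex torus has no holomorphic functions except the constants, but a
supertorus has many. If a lattice moves an odd coordinate $\theta$ by multiples
of an odd constant $\alpha$, then $\alpha\theta$ descends to the quotient,
because $\alpha^2=0$. The purpose of this paper is to show that the same
vanishing of squares gives a short explanation of all the relations between such
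functions.

Let $M=\C^{m|n}/G$ be the supertorus with even coordinates $z_1,\dots,z_m$, odd
coordinates $\theta_1,\dots,\theta_n$, and independent odd periods $\alpha_{ij}$,
where $1\le i\le m$ and $1\le j\le n$ (see Section~\ref{ss:supertori}). Write $E$
for the exterior algebra on the $\alpha_{ij}$ and the $\theta_j$. The group
$G\cong\Z^{2m}$ acts on $E$ through a direct factor
$\cT=\langle T_1,\dots,T_m\rangle$, with $T_i\theta_j=\theta_j+\alpha_{ij}$. The
corresponding derivations
\[
  X_{i,m+1}=\sum_{j=1}^n\alpha_{ij}\frac{\partial}{\partial\theta_j}
  \qquad(1\le i\le m)
\]
define an action of an $m$-dimensional abelian Lie algebra $\fn$ on $E$.

Kim, Rabin and Rhoades \cite{KRR} determined $\rH^\bullet(M,\cO_M)$ for $m=1$.
For general $m$, Bhatia, Ganguly, Jiang, Rabin and Sam proved the three theorems
below, which carry the same numbers in \cite{BGJRS}. We prove all three without
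using any result from either paper.

The first theorem describes the cohomology as a representation. Here
$\bS_\mu(\C^k)$ is the irreducible representation of $\fgl(k)$ with highest
weight $\mu$, which may have negative entries, and $\lambda^T$ is the partition
conjugate to $\lambda$.

\begin{theorem}\label{thm:decomp}
For $0\le p\le m$, there is an isomorphism of
$\fgl(m)\times\fgl(n)$-representations
\[
  \rH^p(M,\cO_M)\cong\bigoplus_{n\ge\lambda_1\ge\dots\ge\lambda_{m+1}\ge0}
  \bS_{(\lambda_1,\dots,\lambda_{m-p},\,\lambda_{m-p+2}-1,\dots,\lambda_{m+1}-1)}(\C^m)
  \otimes\bS_{\lambda^T}(\C^n).
\]
For $p>m$ the cohomology is zero.
\end{theorem}

As in \cite{BGJRS}, the action on the left comes from an identification with
$\rH^p(\fn,E)$. There the identification passes through the cohomology of $G$, a
spectral sequence, vanishing on a Stein manifold, estimates for Laurent series,
and an isomorphism of Koszul complexes. We get it from one smooth change of the
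odd coordinates. Our isomorphisms
\[
  \rH^\bullet(\fn,E)\cong\rH^\bullet(\cT,E)\cong\rH^\bullet(M,\cO_M)
\]
are multiplicative, which settles a point left open in \cite[Remark~4.1]{BGJRS}.
It also reduces the second theorem to a comparison of two integrals of constant
forms.

\begin{theorem}\label{thm:duality}
Under the isomorphism $\rH^\bullet(\cT,E)\cong\rH^\bullet(M,\cO_M)$, the Serre and
Poincar\'e pairings
\[
  \rH^p(M,\cO_M)\times\rH^{m-p}(M,\cO_M)\to\C,\qquad
  \rH^p(\cT,E)\times\rH^{m-p}(\cT,E)\to\C
\]
agree up to a nonzero scalar.
\end{theorem}

The third theorem is the main result of \cite{BGJRS}, and it is the one whose
proof we shorten most. For a multiset $N=\{j_1,\dots,j_{m+1}\}$ with entries in
$\{1,\dots,n\}$, put
\[
  q_N=\sum_{\sigma\in\mathfrak S_{m+1}}
  \alpha_{1j_{\sigma(1)}}\cdots\alpha_{mj_{\sigma(m)}}\theta_{j_{\sigma(m+1)}}.
\]
Thus each distinct ordering of $N$ is weighted by the product of the factorials
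of the multiplicities. Sums over the elements of a multiset are always taken with
multiplicity.

\begin{theorem}\label{thm:ring}
The ring of global functions on $M$ has the following presentation as a
supercommutative $\C$-algebra.
\begin{itemize}
\item[(i)] It is generated by the $\alpha_{ij}$ and the $q_N$.
\item[(ii)] The ideal of relations is generated by
\begin{align}
  \sum_{j\in N}\alpha_{ij}\,q_{N\setminus\{j\}}&=0
  &&(1\le i\le m,\ |N|=m+2),\label{eq:linear}\\
  \sum_{j\in N_2}q_{N_1\cup\{j\}}\,q_{N_2\setminus\{j\}}&=0
  &&(|N_1|=m,\ |N_2|=m+2).\label{eq:plucker}
\end{align}
\end{itemize}
\end{theorem}

The proof of (ii) in \cite{BGJRS} transposes polynomial functors to obtain a
commutative ring, resolves its spectrum by a bundle over a Grassmannian, and
computes $\operatorname{Tor}_1$ from the Borel--Weil--Bott theorem. It also takes
as input the quadratic generation of the classical Pl\"ucker ideal. None of this
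is needed here. Regard $q$ as a linear map on $S^{m+1}V$, where $V=\C^n$. Then
\eqref{eq:linear} and \eqref{eq:plucker} are the polarizations of
\[
  \alpha_i(v)\,q(v^{m+1})=0,\qquad q(sv)\,q(v^{m+1})=0
  \qquad(v\in V,\ s\in S^mV).
\]
In words, $q(v^{m+1})$ kills every generator divisible by $v$. So a multiple of
$q(v^{m+1})$ can be written with a cofactor that involves only a hyperplane of
$V$. Induction on $n$ then rules out further relations in one weight space, and
complete reducibility rules them out everywhere. This argument occupies
Section~\ref{sec:ring}, which needs only the case $p=0$ of
Proposition~\ref{prop:compare} from Section~\ref{sec:coh}.

\medskip
\noindent{\bf Related work.}
The operators $X_{i,m+1}$ and their extension to an action of $\fgl(m+1)$ come
from \cite{KRR,BGJRS}. Our proof of Theorem~\ref{thm:ring}(i) is an inductive form
of the highest weight argument in \cite[\S4.1]{BGJRS}. Polarization and reduction
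to an extreme weight space are standard devices of invariant theory \cite{Weyl};
what we add is their use in (ii). Relations of Pl\"ucker type in superalgebras are
traditionally treated by straightening laws \cite{GRS,Brini}, which we do not use.

The computation of cohomology by invariant forms follows Nomizu \cite{Nomizu}.
For Dolbeault cohomology with coefficients in flat bundles, including bundles on
tori, see \cite{Rollenske,Kasuya}. Proposition~\ref{prop:compare} is an easy
instance of that method. In \cite{BGJRS}, the groups $\rH^p(\fn,E)$ are obtained
by quoting Kostant's theorem \cite{Kostant}. We prove the required case in
Section~\ref{ss:decomp}. The Laplacian used there is Kostant's idea, but an
explicit formula for its eigenvalues takes the place of the Weyl group.

\section{Background}

\subsection{Supertori}\label{ss:supertori}

Let $\Lambda\subseteq E$ be the exterior algebra on the $\alpha_{ij}$. Choose
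$\tau_1,\dots,\tau_m\in\C^m$ with linearly independent imaginary parts, and let
$e_1,\dots,e_m$ be the standard basis. The group $G$ is generated by the
translations
\[
  S_i\colon(z,\theta_j)\mapsto(z+e_i,\theta_j),\qquad
  T_i\colon(z,\theta_j)\mapsto(z+\tau_i,\theta_j+\alpha_{ij})
\]
of the superspace $\C^{m|n}$ over $\Lambda$. The space underlying
$M=\C^{m|n}/G$ is the torus $B=\C^m/G$. A section of $\cO_M$ over an open subset
of $B$ is a $G$-invariant holomorphic $E$-valued function on its preimage in
$\C^m$. Thus $\cO_M$ is the sheaf of holomorphic sections of a flat bundle of
algebras on $B$ with fiber $E$.

We use two differential graded algebras, in which scalar forms commute with
elements of $E$.
\begin{itemize}
\item $\Omega_M$ consists of the smooth $G$-invariant $E$-valued
$(0,\bullet)$-forms on $\C^m$, with differential $\dbar$. By Dolbeault's theorem,
its cohomology ring is $\rH^\bullet(M,\cO_M)$.
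\item $\Omega_\cT$ consists of the smooth $\cT$-invariant $E$-valued forms on
$\R^m$, with differential $d$, where $T_i$ acts on $\R^m$ by $y\mapsto y+e_i$. By
de Rham's theorem for the classifying space $\R^m/\Z^m$, its cohomology ring is
$\rH^\bullet(\cT,E)$.
\end{itemize}

The only analysis we need beyond this is the following classical fact (compare
\cite[\S1]{Mumford}).

\begin{lemma}\label{lem:torus}
The forms with constant coefficients map isomorphically onto the de Rham
cohomology of a real torus. The same holds for $(0,\bullet)$-forms and the
$\dbar$-cohomology of a complex torus.
\end{lemma}

\begin{proof}
Expand forms in the characters $\exp(2\pi\sqrt{-1}\,\ell)$, where $\ell$ runs over
the dual lattice. On the $\ell$-component, the differential is exterior
multiplication by $\xi=2\pi\sqrt{-1}\,d\ell$, respectively
$\xi=2\pi\sqrt{-1}\,\dbar\ell$. Since $\ell$ is real, $|\xi|$ is bounded away from
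zero for $\ell\ne0$. The adjoint of multiplication by $\xi$, divided by $|\xi|^2$,
is a contracting homotopy of this component. These homotopies are uniformly
bounded, so they preserve the rapid decay of Fourier coefficients. Only the
component $\ell=0$ survives.
\end{proof}

\subsection{Representations of the general linear group}\label{ss:reps}

Rational representations of $\GL_k(\C)$ are completely reducible. In
$\bS_\mu(\C^k)$, the vectors killed by the matrix units $x_{ij}$ with $i<j$ form a
line of weight $\mu$. Evaluating on this line shows that the Casimir element
$\sum_{i,j}x_{ij}x_{ji}$ acts on $\bS_\mu(\C^k)$ by
\begin{equation}\label{eq:casimir}
  c_k(\mu)=\sum_{i=1}^k\mu_i(\mu_i+k+1-2i).
\end{equation}
We use three textbook decompositions; see \cite[\S2.3]{Weyman} and
\cite[Theorem~8.1.1]{GW}.
\begin{itemize}
\item \emph{Cauchy identity.}
$\bigwedge^\bullet(\C^{m+1}\otimes\C^n)\cong
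\bigoplus_\lambda\bS_\lambda(\C^{m+1})\otimes\bS_{\lambda^T}(\C^n)$, summed over
$n\ge\lambda_1\ge\dots\ge\lambda_{m+1}\ge0$.
\item \emph{Branching rule.} The restriction of $\bS_\lambda(\C^{m+1})$ to
$\fgl(m)$ is $\bigoplus_\mu\bS_\mu(\C^m)$, summed over $\mu\in\Z^m$ with
$\lambda_i\ge\mu_i\ge\lambda_{i+1}$ for all $i$.
\item \emph{Pieri rule.} $\bigwedge^p(\C^m)^*\otimes\bS_\mu(\C^m)\cong
\bigoplus_\nu\bS_\nu(\C^m)$, summed over the weakly decreasing $\nu$ obtained by
subtracting $1$ from $p$ distinct entries of $\mu$.
\end{itemize}

Let $V=\C^n$ have basis $v_1,\dots,v_n$. The monomials $v_N=\prod_{j\in N}v_j$,
for multisets $N$ of size $k$, form a basis of $S^kV$. We use polarization in the
following form:
\begin{equation}\label{eq:polar}
  \text{the powers $v^k$, for $v$ in any dense subset of $V$, span $S^kV$.}
\end{equation}
Indeed, if a linear functional $\phi$ kills these powers, then the polynomial
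$v\mapsto\phi(v^k)$ is zero, and its coefficients are nonzero multiples of the
$\phi(v_N)$.

Finally, put $\alpha_{m+1,j}=\theta_j$, so that
$E=\bigwedge^\bullet(\C^{m+1}\otimes V)$. The group $\GL(V)$ acts on $E$ by
algebra automorphisms. It commutes with $\fgl(m+1)$, whose matrix units act by the
even derivations
\[
  X_{ij}=\sum_{k=1}^n\alpha_{ik}\frac{\partial}{\partial\alpha_{jk}}
  \qquad(1\le i,j\le m+1).
\]

\section{Cohomology of supertori}\label{sec:coh}

\subsection{Comparison with Lie algebra cohomology}\label{ss:compare}

Let $\eps_1,\dots,\eps_m$ be the standard basis of $(\C^m)^*$. The ring
$\rH^\bullet(\fn,E)$ is the cohomology of the differential graded algebra
\[
  K=\textstyle\bigwedge^\bullet(\C^m)^*\otimes E,\qquad
  D=\displaystyle\sum_{i=1}^m\eps_iX_{i,m+1},
\]
in which the $\eps_i$ commute with $E$.

Write $z=\sum_i(x_ie_i+y_i\tau_i)$ with real coordinates $x_i,y_i$. The functions
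\[
  \eta_j=\theta_j-\sum_{i=1}^my_i\alpha_{ij}
\]
are invariant under $G$. Define algebra homomorphisms
$K\xrightarrow{\kappa}\Omega_\cT\xrightarrow{\rho}\Omega_M$ by
\[
  \kappa(\eps_i)=-dy_i,\qquad\kappa|_\Lambda=\mathrm{id},\qquad
  \kappa(\theta_j)=\eta_j,\qquad\rho(\omega)=(y^*\omega)^{0,\bullet}.
\]
Both are chain maps. For $\rho$ this is clear, and for $\kappa$ it follows from
$d\eta_j=-\sum_idy_i\,\alpha_{ij}=\kappa(D\theta_j)$. On cohomology, $\rho$ is
inflation from $\cT$ to $G$ followed by the map induced by the inclusion of the
flat sections in $\cO_M$. This is the natural map considered in \cite{BGJRS}.

\begin{proposition}\label{prop:compare}
The maps $\kappa$ and $\rho$ induce isomorphisms of graded algebras
\[
  \rH^\bullet(\fn,E)\cong\rH^\bullet(\cT,E)\cong\rH^\bullet(M,\cO_M).
\]
In degree zero, the global functions on $M$ are exactly the elements of $E$ killed
by $X_{1,m+1},\dots,X_{m,m+1}$.
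\end{proposition}

\begin{proof}
As $b$ runs over the monomial basis of $E$, the invariant functions $\kappa(b)$
give a basis of $E$ at every point. So each element of $\Omega_\cT$, respectively
$\Omega_M$, is uniquely a sum $\sum_b\omega_b\,\kappa(b)$, where the $\omega_b$
are scalar forms on $\R^m/\Z^m$, respectively $B$. Filter all three complexes by
the degree of $b$ in the $\theta_j$. Since $D$ lowers this degree, the associated
graded differential is zero on $K$, and it acts only on the $\omega_b$ in the
other two complexes.

The $dy_i$ are a basis of the constant $1$-forms on $\R^m$. The $\dbar y_i$ are a
basis of the constant $(0,1)$-forms on $\C^m$, since the $y_i$ span the same space
as the $\operatorname{Im}z_i$. By Lemma~\ref{lem:torus}, $\kappa$ and $\rho\kappa$
are quasi-isomorphisms on the associated graded complexes. The filtrations are
finite, so the five lemma shows that $\kappa$ and $\rho\kappa$ are
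quasi-isomorphisms, and hence so is $\rho$. Finally,
$\kappa(e)=\exp(-\sum_iy_iX_{i,m+1})\,e$ for $e\in E$, so $\kappa(e)=e$ when
$De=0$.
\end{proof}

\subsection{Irreducible decomposition}\label{ss:decomp}

In this subsection $r=m+1$, and sums over $i,j$ run from $1$ to $m$ unless
otherwise indicated. By the Cauchy identity,
\[
  K=\bigoplus_\lambda K_\lambda\otimes\bS_{\lambda^T}(V),\qquad
  K_\lambda=\textstyle\bigwedge^\bullet(\C^m)^*\otimes\bS_\lambda(\C^r).
\]
Let $\iota_j$ be the contraction operators, so that
$\eps_i\iota_j+\iota_j\eps_i=\delta_{ij}$. Then $P=\sum\eps_i\iota_i$ measures
cohomological degree. The Lie algebra $\fgl(m)\times\fgl(1)$ acts on $K_\lambda$
by the operators
\[
  L_{ij}=X_{ij}-\eps_j\iota_i,\qquad L_{rr}=X_{rr}+P,
\]
which commute with $D$. Hence $K_\lambda$ is the direct sum of its isotypic
subcomplexes $K_{\lambda,\nu}$, indexed by highest weights
$\nu=(\nu_1,\dots,\nu_m;\nu_r)$. Since $\sum L_{ii}+L_{rr}=\sum X_{ii}+X_{rr}$,
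the entries of $\nu$ and of $\lambda$ have the same sum.

\begin{lemma}\label{lem:laplace}
Let $D^*=\sum\iota_jX_{rj}$. Then $\Delta=DD^*+D^*D$ acts on $K_{\lambda,\nu}$ by
the scalar
\begin{equation}\label{eq:eigen}
  \sum_{1\le i\le j\le m}(\lambda_i-\nu_i)(\nu_j-\lambda_{j+1}+1).
\end{equation}
\end{lemma}

\begin{proof}
From $[X_{ir},X_{rj}]=X_{ij}-\delta_{ij}X_{rr}$ we get
\[
  \Delta=\sum X_{ri}X_{ir}+\sum\eps_i\iota_jX_{ij}-PX_{rr}.
\]
By \eqref{eq:casimir} for $\fgl(r)$ and for $\fgl(m)$, the following hold on
$K_{\lambda,\nu}$:
\begin{align*}
  c_r(\lambda)&=\sum X_{ij}X_{ji}+\sum X_{ii}+X_{rr}^2-mX_{rr}+2\sum X_{ri}X_{ir},\\
  c_r(\nu)&=\sum L_{ij}L_{ji}+\sum L_{ii}+L_{rr}^2-mL_{rr}.
\end{align*}
In the second line, substitute $L_{rr}=X_{rr}+P$, $\sum L_{ii}=\sum X_{ii}-P$, and
\[
  \sum L_{ij}L_{ji}=\sum X_{ij}X_{ji}-2\sum\eps_i\iota_jX_{ij}+P(m+1-P).
\]
The terms involving only $P$ cancel, and subtraction gives
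$2\Delta=c_r(\lambda)-c_r(\nu)$.

Now put $s_j=\sum_{i=1}^j(\lambda_i-\nu_i)$, so that $s_0=s_r=0$. Summation by
parts gives
\begin{align*}
  c_r(\lambda)-c_r(\nu)
  &=\sum_{j=1}^r(s_j-s_{j-1})(\lambda_j+\nu_j+r+1-2j)\\
  &=2\sum_{j=1}^ms_j(\nu_j-\lambda_{j+1}+1)+\sum_{j=1}^ms_j(s_{j+1}-s_{j-1}),
\end{align*}
and the last sum telescopes to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
The operator $\Delta$ is null-homotopic, so $K_{\lambda,\nu}$ is acyclic unless
\eqref{eq:eigen} vanishes. By the branching and Pieri rules, the irreducible
summands of $K_\lambda$ are indexed by the pairs of weakly decreasing sequences
$(\mu_1,\dots,\mu_m)$ and $(\nu_1,\dots,\nu_m)$ of integers such that
\begin{equation}\label{eq:chain}
  \lambda_i\ge\mu_i\ge\nu_i\ge\mu_i-1\ge\lambda_{i+1}-1\qquad(1\le i\le m).
\end{equation}
Such a summand lies in degree $\sum(\mu_i-\nu_i)$. By \eqref{eq:chain}, every
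factor in \eqref{eq:eigen} is nonnegative. So the sum vanishes exactly when, for
some $0\le k\le m$,
\[
  (\nu_1,\dots,\nu_m)=(\lambda_1,\dots,\lambda_k,\
  \lambda_{k+2}-1,\dots,\lambda_{m+1}-1).
\]
For this $\nu$, the inequalities \eqref{eq:chain} have the unique solution
$\mu=(\lambda_1,\dots,\lambda_k,\lambda_{k+2},\dots,\lambda_{m+1})$. Hence
$K_{\lambda,\nu}$ is a single irreducible representation placed in degree $p=m-k$,
and it equals its own cohomology. Sum over $\lambda$ and apply
Proposition~\ref{prop:compare}.
\end{proof}

\subsection{Duality}\label{ss:duality}

Let $\gamma\colon E\to\C$ be the coefficient of the product of all the generators,
taken in a fixed order. A substitution
$\theta_j\mapsto\theta_j+\sum_ic_i\alpha_{ij}$ with $c_i\in\C$ has determinant
$1$, so it preserves $\gamma$. In particular, $\gamma$ is $\cT$-invariant and
$\gamma(\kappa(e))=\gamma(e)$ for $e\in E$.

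The Poincar\'e and Serre pairings are the cup products followed by the traces
\[
  t_\cT[\omega]=\int_{\R^m/\Z^m}\gamma(\omega),\qquad
  t_M[\omega]=\int_Bdz_1\wedge\dots\wedge dz_m\wedge\gamma(\omega).
\]
The second is the Berezin integral, with the Berezinian trivialized by the
coordinates $(z,\theta)$; compare \cite{HW} and \cite[\S3.5]{BGJRS}. One can see
directly that it is a dualizing trace. The form $(e,f)\mapsto\gamma(ef)$ on $E$ is
perfect, so it identifies $\cO_M$ with $\mathcal{H}om_{\cO_B}(\cO_M,\omega_B)$,
where $\omega_B=\cO_B\,dz_1\wedge\dots\wedge dz_m$. Hence composition with $\gamma$
identifies $\Hom_{\cO_M}(\mathcal F,\cO_M)$ with
$\Hom_{\cO_B}(\mathcal F,\omega_B)$ for any coherent $\cO_M$-module $\mathcal F$,
and Serre duality on $B$ applies.

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
Since $\rho$ is multiplicative, it is enough to compare $t_M\rho$ with $t_\cT$. By
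Proposition~\ref{prop:compare}, every class in $\rH^m(\cT,E)$ is represented by
$\omega=dy_1\wedge\dots\wedge dy_m\,\kappa(e)$ for some $e\in E$. Then
\[
  t_\cT[\omega]=\gamma(e),\qquad
  t_M[\rho\omega]=\gamma(e)\int_Bdz_1\wedge\dots\wedge dz_m\wedge
  \dbar y_1\wedge\dots\wedge\dbar y_m.
\]
The integrand is a nonzero constant form of top degree, so the integral is
nonzero.
\end{proof}

\section{The ring of global functions}\label{sec:ring}

By Proposition~\ref{prop:compare}, the ring $\rH^0(M,\cO_M)$ is
\[
  R=\{f\in E\mid X_{i,m+1}f=0\text{ for }1\le i\le m\}.
\]
It is stable under $\GL(V)$ and graded by degree in the $\theta_j$. Write
$R=\Lambda\oplus R_+$, where $R_+$ is the part of positive degree.

We prove both parts of Theorem~\ref{thm:ring} by induction on $n$. For $n=0$ there
are no generators and $R=\C$, so assume $n\ge1$. Let $V'$ be the span of
$v_2,\dots,v_n$, and let $E'\subseteq E$ and $R'\subseteq R$ be the algebras formed
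from $V'$ in place of $V$. For a representation $Y$ of $\GL(V)$, let
\[
  Y^\sharp=\{f\in Y\mid\operatorname{diag}(t,1,\dots,1)f=t^{m+1}f
  \text{ for all }t\in\C^*\}
\]
be its part of degree $m+1$ in $v_1$.

\subsection{Generators}

Define linear maps $\alpha_i\colon V\to E$ by $\alpha_i(v_j)=\alpha_{ij}$ for
$1\le i\le m+1$, and define a $\GL(V)$-equivariant linear map
$q\colon S^{m+1}V\to E$ by
\[
  q(w_1\cdots w_{m+1})=\sum_{\sigma\in\mathfrak S_{m+1}}
  \alpha_1(w_{\sigma(1)})\cdots\alpha_{m+1}(w_{\sigma(m+1)}).
\]
Then $q(v_N)=q_N$, and
\begin{equation}\label{eq:qpower}
  q(v^{m+1})=(m+1)!\,\alpha_1(v)\cdots\alpha_{m+1}(v).
\end{equation}
Applying $X_{i,m+1}$ to this product repeats the factor $\alpha_i(v)$ and so gives
zero. By \eqref{eq:polar}, $q$ takes values in $R$.

\begin{lemma}\label{lem:R}
Multiplication by $q(v_1^{m+1})$ is a bijection $R'\to R_+^\sharp$, and
$R_+^\sharp$ generates $R_+$ as a representation of $\GL(V)$.
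\end{lemma}

\begin{proof}
A monomial lies in $E^\sharp$ exactly when it contains all of
$\alpha_{11},\dots,\alpha_{m+1,1}$. So multiplication by $q(v_1^{m+1})$ is a
bijection $E'\to E^\sharp$. It commutes with the $X_{i,m+1}$, which proves the
first claim.

For the second, use the Cauchy identity, and note that the degree in the
$\theta_j$ is the eigenvalue of $X_{m+1,m+1}$. The $\fn$-invariants of degree $d$
in $\bS_\lambda(\C^{m+1})$ form a representation of $\fgl(m)$. If it is nonzero,
it has a highest weight vector. This vector is killed by all $X_{ij}$ with
$i<j\le m+1$, so it has weight $\lambda$, and $d=\lambda_{m+1}$. Therefore $R_+$
is a sum of representations $\bS_{\lambda^T}(V)$ with $\lambda_{m+1}>0$, that is,
with $\lambda_1^T=m+1$. Their highest weight vectors lie in $R_+^\sharp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}(i)]
The subalgebra of $R$ generated by $\Lambda$ and the $q_N$ is $\GL(V)$-stable. It
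contains $R'$ by induction, so it contains $R_+$ by Lemma~\ref{lem:R}.
\end{proof}

\subsection{Relations}

Let $F$ be the free supercommutative algebra on odd symbols $a_{ij}$, for
$1\le i\le m$ and $1\le j\le n$, and symbols $Q_N$ of parity $m+1$, for $|N|=m+1$.
Define linear maps $a_i\colon V\to F$ and $Q\colon S^{m+1}V\to F$ by
$a_i(v_j)=a_{ij}$ and $Q(v_N)=Q_N$. Let $\GL(V)$ act on the algebra $F$ so that
these maps are equivariant. Let $I\subseteq F$ be the ideal generated by the left
sides of \eqref{eq:linear} and \eqref{eq:plucker}, written in the new symbols, and
put $A=F/I$.

\begin{lemma}\label{lem:relations}
The ideal $I$ is generated by the products
\begin{equation}\label{eq:kill}
  a_i(v)\,Q(v^{m+1}),\qquad Q(sv)\,Q(v^{m+1})
  \qquad(1\le i\le m,\ v\in V,\ s\in S^mV).
\end{equation}
\end{lemma}

\begin{proof}
Let $b\colon V\to F$ be one of the maps $a_i$, or a map $w\mapsto Q(v_{N_1}w)$
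with $|N_1|=m$. Consider the linear map
\[
  S^{m+2}V\to F,\qquad w_1\cdots w_{m+2}\mapsto
  \sum_{k=1}^{m+2}b(w_k)\,Q(w_1\cdots\widehat{w_k}\cdots w_{m+2}).
\]
Its values on the monomials $v_N$ are the left sides of \eqref{eq:linear} for the
given $i$, or of \eqref{eq:plucker} for the given $N_1$. Its value on $v^{m+2}$ is
$(m+2)\,b(v)\,Q(v^{m+1})$. By \eqref{eq:polar}, the two families of values have
the same span.
\end{proof}

In particular, $I$ is $\GL(V)$-stable. The products \eqref{eq:kill} vanish in $E$
when $a_i,Q$ are replaced by $\alpha_i,q$. Indeed, \eqref{eq:qpower} is killed by
each of $\alpha_1(v),\dots,\alpha_{m+1}(v)$, and every term of $q(sv)$ contains
one of these factors. So the relations hold, and we have a $\GL(V)$-equivariant
homomorphism
\[
  \Phi\colon A\to R,\qquad a_{ij}\mapsto\alpha_{ij},\quad Q_N\mapsto q_N.
\]

\subsection{Completeness}

Grade $A$ by degree in the $Q_N$. Each graded piece is a finite-dimensional
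rational representation of $\GL(V)$. The map $\Phi$ preserves degrees and is an
isomorphism onto $\Lambda$ in degree zero. So $\ker\Phi$ lies in the ideal $A_+$
generated by the $Q_N$. Let $A'\subseteq A$ be the subalgebra generated by the
$a_i(V')$ and $Q(S^{m+1}V')$.

\begin{lemma}\label{lem:A}
We have $A_+^\sharp=Q(v_1^{m+1})A'$, and $A_+^\sharp$ generates $A_+$ as a
representation of $\GL(V)$.
\end{lemma}

\begin{proof}
Let $v\in V\setminus V'$. Then
\[
  V=\C v\oplus V',\qquad S^{m+1}V=v\,S^mV\oplus S^{m+1}V'.
\]
So $A$ is generated by $A'$ together with the elements $a_i(v)$ and $Q(sv)$. By
Lemma~\ref{lem:relations}, $Q(v^{m+1})$ kills these elements. Therefore
\begin{equation}\label{eq:principal}
  Q(v^{m+1})A=Q(v^{m+1})A'.
\end{equation}
Summing over $v\in V\setminus V'$ and using \eqref{eq:polar} twice gives
\[
  A_+=\sum_{v\notin V'}Q(v^{m+1})A=\sum_{v\notin V'}Q(v^{m+1})A'=\sum_NQ_NA'.
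\]
The degree of $Q_NA'$ in $v_1$ is the multiplicity of $1$ in $N$, so
$A_+^\sharp=Q(v_1^{m+1})A'$. By \eqref{eq:principal}, this space is also
$Q(v_1^{m+1})A$. Its translates under $\GL(V)$ are the ideals $Q(v^{m+1})A$ with
$v\ne0$, and these span $A_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}(ii)]
The generators of $A'$ satisfy the relations \eqref{eq:linear} and
\eqref{eq:plucker} for $V'$. So by induction, $\Phi$ maps $A'$ injectively to
$R'$. Multiplication by $q(v_1^{m+1})$ is injective on $E'$, and hence $\Phi$ is
injective on $Q(v_1^{m+1})A'=A_+^\sharp$. In other words, $(\ker\Phi)^\sharp=0$.

By complete reducibility, $A_+=\ker\Phi\oplus Y$ for some subrepresentation $Y$.
Then $A_+^\sharp=Y^\sharp\subseteq Y$. Since $A_+^\sharp$ generates $A_+$, we get
$Y=A_+$ and $\ker\Phi=0$.
\end{proof}

\begin{thebibliography}{BGJRS26}

\bibitem[BGJRS26]{BGJRS}
H.~Bhatia, S.~Ganguly, Z.~Jiang, J.~M.~Rabin and S.~V~Sam,
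\emph{Cohomology of complex supertori}, arXiv:2606.02903 (2026).

\bibitem[Bri07]{Brini}
A.~Brini, \emph{Combinatorics, superalgebras, invariant theory and representation
theory}, S\'em. Lothar. Combin. \textbf{55} (2007), Article B55g.

\bibitem[GW09]{GW}
R.~Goodman and N.~R.~Wallach, \emph{Symmetry, representations, and invariants},
Graduate Texts in Mathematics 255, Springer, 2009.

\bibitem[GRS87]{GRS}
F.~D.~Grosshans, G.-C.~Rota and J.~A.~Stein, \emph{Invariant theory and
superalgebras}, CBMS Regional Conference Series in Mathematics 69, American
Mathematical Society, 1987.

\bibitem[HW87]{HW}
C.~Haske and R.~O.~Wells, Jr., \emph{Serre duality on complex supermanifolds},
Duke Math. J. \textbf{54} (1987), 493--500.

\bibitem[Kas12]{Kasuya}
H.~Kasuya, \emph{de Rham and Dolbeault cohomology of solvmanifolds with local
systems}, arXiv:1207.3988 (2012).

\bibitem[KRR23]{KRR}
J.~Kim, J.~M.~Rabin and B.~Rhoades, \emph{The combinatorics of supertorus sheaf
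cohomology}, J. Geom. Phys. \textbf{193} (2023), Paper No.~104963.

\bibitem[Kos61]{Kostant}
B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem},
Ann. of Math. (2) \textbf{74} (1961), 329--387.

\bibitem[Mum70]{Mumford}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Nom54]{Nomizu}
K.~Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie
groups}, Ann. of Math. (2) \textbf{59} (1954), 531--538.

\bibitem[Rol07]{Rollenske}
S.~Rollenske, \emph{Lie-algebra Dolbeault cohomology and small deformations of
nilmanifolds}, arXiv:0709.0467 (2007).

\bibitem[Wey39]{Weyl}
H.~Weyl, \emph{The classical groups: their invariants and representations},
Princeton University Press, 1939.

\bibitem[Wey03]{Weyman}
J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in
Mathematics 149, Cambridge University Press, 2003.

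\end{thebibliography}
\end{document}
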